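\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A Sharp Approximate Strassen Theorem for Continuous $\star$-Liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{differential privacy, relational lifting, coupling, Strassen's theorem}

\begin{document}

\begin{abstract}
Approximate liftings for differential privacy can be defined by witness
distributions ($\star$-liftings) or by inequalities between probabilities of
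events (Sato's lifting). Barthe, Espitau, Hsu, Sato and Strub proved that the two
agree on discrete distributions and conjectured a continuous analogue. Recent
work of Chan covers closed relations.

We settle the question for all Borel, and even analytic, relations between
standard Borel spaces. The two liftings agree at $(\eps,\delta)$ unless
$(e^\eps,\delta)$ is a corner of the convex curve of optimal parameters. Thus
there are at most countably many exceptions, and any increase in $\eps$ removes
them with no increase in $\delta$. More generally, one pair of witnesses meets
any lower semicontinuous bound that lies above this curve and touches it in a set
of zero curvature. This condition is sharp for every curve. We also show that no
witness-free definition by Borel tests captures $\star$-liftings at corners, and
that the equivalence fails completely on general measurable spaces. Symmetric
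liftings and $f$-divergences are treated as applications.
\end{abstract}

\maketitle

\section{Introduction}

Differential privacy~\cite{DMNS} compares the output distributions of a
randomized program on two adjacent inputs. The probability of any event in the
first run must be at most $e^\eps$ times its probability in the second, plus
$\delta$. Relational program logics~\cite{BKOZ,BO,Sato} establish such bounds one
command at a time. Their intermediate assertions are relations between program
states, and an \emph{approximate lifting} turns each of these into a relation
between distributions.

Two kinds of lifting are in use. An existential lifting asks for joint
distributions, called witnesses, that live on the relation and are close to each
other. Sato's universal lifting~\cite{Sato} asks for an inequality between the
probability of each event and that of its image. Barthe, Espitau, Hsu, Sato and
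Strub~\cite{BEHSS} introduced an existential notion, the $\star$-lifting, and
proved that it equals Sato's lifting on discrete distributions. This is an
approximate form of Strassen's theorem~\cite{Strassen}. They conjectured that a
continuous analogue holds. The question matters because the standard privacy
mechanisms add continuous noise, and both kinds of lifting are used to reason
about them~\cite{Sato,SBGHK}.

The strongest result in this direction that we know is due to Chan~\cite{Chan},
extending finite results of Chan and Xue~\cite{CX}. For a \emph{closed} relation
between Polish spaces, he finds a pair of witnesses that is optimal for all
divergences satisfying the data-processing inequality. Program assertions,
however, are seldom closed: they contain strict inequalities, negations and
existential quantifiers. For such relations Kellerer's duality
theorem~\cite{Kellerer} gives witnesses after an increase in $\delta$. It does not
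give witnesses at the original parameters, and in particular it does not give
witnesses with $\delta=0$.

\subsection*{Outline of the paper}

Section~\ref{s:bg} recalls the two liftings and gives a simple example in which
they differ. Section~\ref{s:main} contains our main result
(Theorem~\ref{t:main}), which shows how rare this is. The optimal $\delta$ in
Sato's lifting is a convex function $h$ of $e^\eps$. We construct witnesses that
meet any lower semicontinuous bound $g\ge h$, provided that the measure $h''$
vanishes on $\{g=h\}$. In particular, the two liftings can differ only at a corner
of $h$. The theorem applies to analytic relations between standard Borel spaces.
It also applies to measurable relations between arbitrary measurable spaces when
one of the two measures is perfect.

Section~\ref{s:limits} gives three limits on any improvement. The condition on
$h''$ is sharp for every $h$. At a corner, the existence of witnesses can encode
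the ill-foundedness of a linear order, which rules out any universal definition
by Borel tests. Finally, when neither measure is perfect, Sato's lifting can hold
at $(0,0)$ while no $\star$-lifting with $\delta<1$ exists. This last example also
shows that Monge--Kantorovich duality can fail for a bounded measurable cost on
general probability spaces, a question recorded as open in~\cite{Rigo}.

We compare our theorem with the discrete and closed cases in
Section~\ref{s:comp}. Sections~\ref{s:sym} and~\ref{s:fdiv} give witness-free
descriptions of symmetric liftings and of liftings for $f$-divergences.

\section{Background}\label{s:bg}

Measures on the spaces being related are finite and non-negative. We write
$|\mu|$ for the total weight of $\mu$, and call $\mu$ a \emph{sub-distribution} if
$|\mu|\le1$ and a \emph{distribution} if $|\mu|=1$. We write $\one_x$ for a Dirac
measure, $\mu|_X$ for a restriction, $w\mu$ for the measure with density $w$,
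$\mu\wedge\mu'$ for the largest measure below $\mu$ and $\mu'$, and $\|\cdot\|$ for
the total variation norm. The marginals of a measure $\gamma$ on $A\times B$ are
$\gamma_A$ and $\gamma_B$. A measure is \emph{concentrated} on a set if it vanishes
outside some measurable subset of that set.

Let $A,B$ be measurable spaces and $\cR\subseteq A\times B$. An
\emph{$\cR$-pair} is a pair $(X,Y)$ of measurable sets $X\subseteq A$,
$Y\subseteq B$ with $\cR(X)\subseteq Y$. A \emph{plan} for $(\mu,\nu)$ is a measure
$\gamma$ concentrated on $\cR$ with $\gamma_A\le\mu$ and $\gamma_B\le\nu$. An
\emph{instance} is a triple $(\mu,\nu,\cR)$ in which $\mu$ and $\nu$ are
sub-distributions on $A$ and $B$. The parameters $\eps,\delta$ are always
non-negative.

\begin{defi}[Sato~\cite{Sato}]
An instance satisfies \emph{Sato's lifting} at $(\eps,\delta)$ if
$\mu(X)\le e^\eps\nu(Y)+\delta$ for every $\cR$-pair $(X,Y)$.
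\end{defi}

Equivalently, $h(e^\eps)\le\delta$, where
\[
  h(t)=\sup\{\mu(X)-t\nu(Y) : (X,Y)\text{ an $\cR$-pair}\}\qquad(t\ge0).
\]
We call $h$ the \emph{profile} of the instance. When $\cR$ is equality, it is the
privacy profile of~\cite{BBG}. The function $h$ is non-negative, non-increasing,
convex and $1$-Lipschitz, and $h(0)=|\mu|$. Put $h_\infty=\lim_{t\to\infty}h(t)$.
The \emph{curvature} of the instance is the measure $\kappa=h''$ on $(0,\infty)$.
Its atoms are the \emph{corners} of $h$, the points where $h$ is not
differentiable.

Write $A^\star=A\uplus\{\star\}$. The definition of $\star$-lifting carries over
to measures as follows.

\begin{defi}[Barthe et al.~\cite{BEHSS}]
A \emph{witness pair} for an instance is a pair $\eta=(\eta_1,\eta_2)$ of measures
on $A^\star\times B^\star$ such that
\begin{enumerate}
\item $\eta_1$ is concentrated on $\cR\cup(A\times\{\star\})$ and has first
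  marginal $\mu$; and
\item $\eta_2$ is concentrated on $\cR\cup(\{\star\}\times B)$ and has second
  marginal $\nu$.
\end{enumerate}
For $t>0$ let
\[
  H_\eta(t)=\sup_E\bigl(\eta_1(E)-t\eta_2(E)\bigr)=|(\eta_1-t\eta_2)_+| .
\]
The pair is a \emph{$\star$-lifting} at $(\eps,\delta)$ if
$H_\eta(e^\eps)\le\delta$.
\end{defi}

One direction of the equivalence needs no hypothesis.

\begin{lem}\label{l:easy}
Let $\eta$ be a witness pair and $t>0$.
\begin{enumerate}
\item For every $\cR$-pair $(X,Y)$,
  \[
    H_\eta(t)\ge\mu(X)-t\nu(Y)+t\,\eta_2\bigl((A^\star\setminus X)\times Y\bigr).
  \]
  In particular, $H_\eta\ge h$.
\item The measure $\eta_1\wedge t\eta_2$ is a plan for $(\mu,t\nu)$ of weight
  $|\mu|-H_\eta(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $E=X\times Y^\star$. Then $\eta_1(E)=\mu(X)$ and
$\eta_2(E)=\nu(Y)-\eta_2((A^\star\setminus X)\times Y)$. For (2), note that
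$\eta_1\wedge t\eta_2=\eta_1-(\eta_1-t\eta_2)_+$, and that this measure gives no
weight to pairs containing $\star$.
\end{proof}

The converse can fail. Here is a variant of the familiar fact that no
distribution on $\RR$ can be coupled strictly below itself.

\begin{exa}\label{e:exp}
Let $\mu=\nu$ be the exponential distribution on $[0,\infty)$ with rate $\eps>0$,
and let $\cR=\{(x,y):x+1<y\}$. If $\inf X=c$, then $\cR(X)=(c+1,\infty)$ and
$\mu(X)\le e^{-\eps c}=e^\eps\nu(\cR(X))$. So Sato's lifting holds at $(\eps,0)$.

A $\star$-lifting at $(\eps,0)$ would give a plan $\gamma$ for $(\mu,e^\eps\nu)$ of
weight $1$. Then $\gamma_A=\mu$, and $\gamma_B=e^\eps\nu|_{(1,\infty)}$ is the
translate of $\mu$ by $1$. Thus $y-x-1$ has mean zero under $\gamma$ although it is
positive, which is impossible. Note that the profile
$h(t)=(1-te^{-\eps})_+$ has a corner at $e^\eps$.
\end{exa}

Our positive results use one mild assumption. Recall that $\mu$ is \emph{perfect}
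if, for every measurable $\varphi:A\to\RR$, the pushforward of $\mu$ under
$\varphi$ is concentrated on $\varphi(A)$. Every measure on a standard Borel space
is perfect.

\begin{defi}
A triple $(\mu,\nu,\cR)$, with $\mu,\nu$ of any finite weight, is \emph{regular}
if either
\begin{enumerate}
\item[(a)] $A$ and $B$ are standard Borel and $\cR$ is analytic; or
\item[(b)] $\cR$ lies in the product $\sigma$-algebra and at least one of
  $\mu,\nu$ is perfect.
\end{enumerate}
\end{defi}

Regularity is preserved by rescaling the measures, restricting to measurable
subsets of $A$ and $B$, adjoining an unrelated point, and exchanging the two
sides. We use it only through the following theorem.

\begin{thm}[Kellerer~\cite{Kellerer} for (a); Ramachandran and
R\"uschendorf~\cite{RR} for (b)]\label{t:dual}
Let $(\mu,\nu,\cR)$ be regular with $|\mu|=|\nu|>0$. The supremum of $\pi(\cR)$
over measures $\pi$ with marginals $\mu$ and $\nu$ equals the infimum of
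$\int\varphi\,d\mu+\int\psi\,d\nu$ over integrable functions $\varphi,\psi$ such
that $\varphi(x)+\psi(y)$ is at least $0$ everywhere and at least $1$ on $\cR$.
\end{thm}

In case (a), $\pi(\cR)$ is taken in the completion of $\pi$.

\section{Continuous $\star$-Liftings and Strassen's Theorem}\label{s:main}

We state the main theorem for a bound on the whole function $H_\eta$. This covers
a single constraint $(\eps,\delta)$, several constraints at once, and bounds given
by trade-off functions~\cite{DRS}. The value $g(t)=\infty$ means that there is no
constraint at $t$.

\begin{thm}[Approximate Strassen theorem]\label{t:main}
Consider a regular instance with profile $h$ and curvature $\kappa$. Let
$g:(0,\infty)\to[0,\infty]$ be lower semicontinuous, with $g\ge h$. If
\[
  \kappa\bigl(\{t : g(t)=h(t)\}\bigr)=0,
\]
then there is a witness pair $\eta$ with $H_\eta(t)\le g(t)$ for all $t>0$.
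\end{thm}

Call $(\eps,\delta)$ \emph{exceptional} if $e^\eps$ is a corner of $h$ and
$\delta=h(e^\eps)$. An instance has at most countably many exceptional pairs.

\begin{cor}\label{c:main}
Consider a regular instance.
\begin{enumerate}
\item If $(\eps,\delta)$ is not exceptional, then Sato's lifting holds at
  $(\eps,\delta)$ if and only if there is a $\star$-lifting at $(\eps,\delta)$.
\item For each $\theta>0$ there is one witness pair that is a $\star$-lifting at
  $(\eps+\theta,\delta)$ for every $(\eps,\delta)$ at which Sato's lifting holds.
\item For all $(\eps,\delta)$, Sato's lifting holds at $(\eps,\delta)$ if and only
  if there is a $\star$-lifting at $(\eps',\delta)$ for every $\eps'>\eps$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use Lemma~\ref{l:easy} in one direction. In the other, apply
Theorem~\ref{t:main} with $g(e^\eps)=\delta$ and $g=\infty$ elsewhere.

For (2), take $g(t)=h(e^{-\theta}t)$. If $g(t)=h(t)$, then $h$ is constant on
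$[e^{-\theta}t,\infty)$, since it is convex and non-increasing. So $\kappa$
vanishes near $t$, and $\kappa(\{g=h\})=0$.

Part (3) follows from (2), Lemma~\ref{l:easy} and the continuity of $h$.
\end{proof}

The proof of Theorem~\ref{t:main} has two ingredients. We first sort the points of
$A$ and $B$ by the likelihood ratio that ideal witnesses would have there. We then
show that, on each narrow band of ratios, exact witnesses exist whose ratio stays
in a slightly wider band.

\subsection{Levels}

The next lemma is a form of the density decomposition, which goes back to
Fujishige~\cite{Fujishige} and is related to the least favorable pairs of Huber
and Strassen~\cite{HS}. See~\cite{CX,Chan} for finite and closed relations. We
need a version that is built from events alone, since optimal plans may not
exist.

\begin{lem}\label{l:levels}
For every instance there are measurable functions $a:A\to[0,\infty]$ and
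$b:B\to[0,\infty]$ with the following properties.
\begin{enumerate}
\item $b$ is $\nu$-integrable and $h(t)=h_\infty+\int(b-t)_+\,d\nu$. Hence
  $\kappa(E)=\nu(b\in E)$ for Borel $E\subseteq(0,\infty)$.
\item $\mu(a=0)=0$, $\mu(a=\infty)=h_\infty$, and
  $\mu(a\in E)=\int_{\{b\in E\}}b\,d\nu$ for Borel $E\subseteq(0,\infty)$.
\item For $I=(s,t]$ with $0\le s<t<\infty$, put $A_I=\{a\in I\}$,
  $B_I=\{b\in I\}$ and $\cR_I=\cR\cap(A_I\times B_I)$. Every $\cR_I$-pair $(X,Y)$
  with $X\subseteq A_I$ and $Y\subseteq B_I$ satisfies
  \[
    \mu(X)\le t\,\nu(Y)\qquad\text{and}\qquad
    s\,\nu(B_I\setminus Y)\le\mu(A_I\setminus X).
  \]
\end{enumerate}
\end{lem}

\begin{proof}
The $\cR$-pairs are closed under countable unions and intersections, taken in each
component. For $Z=(X,Y)$ put $\phi_t(Z)=\mu(X)-t\nu(Y)$, and call $Z$
\emph{$t$-optimal} if $\phi_t(Z)=h(t)$. For $s\le t$ and $Z'=(X',Y')$ we have
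\begin{equation}\label{e:mod}
  \phi_s(Z\cup Z')+\phi_t(Z\cap Z')
  =\phi_s(Z)+\phi_t(Z')+(t-s)\,\nu(Y'\setminus Y).
\end{equation}
Taking $s=t$ shows that the defect $h(t)-\phi_t$ is subadditive under finite
unions. It is also continuous along monotone sequences. So if $Z_n$ has defect at
most $2^{-n}$, then $\bigcap_N\bigcup_{n\ge N}Z_n$ is $t$-optimal. It also follows
from \eqref{e:mod} that the union of an $s$-optimal and a $t$-optimal pair is
$s$-optimal when $s\le t$.

Choose an $r$-optimal pair $(X_r,Y_r)$ for every rational $r>0$, and define
\[
  a(x)=\sup\{r:x\in X_r\},\qquad b(y)=\sup\{r:y\in Y_r\},
\]
with $\sup\emptyset=0$. Then $a(x)\le b(y)$ for all $(x,y)\in\cR$. For $t\ge0$, the
pair $Z^t=(\{a>t\},\{b>t\})$ is the union of the pairs $(X_r,Y_r)$ with $r>t$. Each
finite subunion is optimal for its least index. Passing to the limit and using
the continuity of $h$, we see that $Z^t$ is $t$-optimal:
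\begin{equation}\label{e:opt}
  h(t)=\mu(a>t)-t\,\nu(b>t).
\end{equation}

Since $h(r)\ge\phi_r(Z^t)$ for all $r$, the number $-\nu(b>t)$ is a subgradient of
$h$ at $t$. Therefore $h(t)-h_\infty=\int_t^\infty\nu(b>r)\,dr$, which gives (1).
Substituting in \eqref{e:opt} gives
$\mu(a>t)=h_\infty+\int_{\{b>t\}}b\,d\nu$, and $\mu(a>0)=h(0)=|\mu|$. This gives
(2).

For (3), the inequality $a\le b$ on $\cR$ shows that
$Z=(X\cup\{a>t\},\,Y\cup\{b>t\})$ is an $\cR$-pair. The two claims are the
inequalities $\phi_t(Z)\le\phi_t(Z^t)$ and $\phi_s(Z)\le\phi_s(Z^s)$.
\end{proof}

All the witnesses in Theorem~\ref{t:main} will have the following form. Suppose
that $\pi$ is concentrated on $\cR$, with $\pi_A=\mu|_{\{a<\infty\}}$ and
$\pi_B=w\nu$. Then
\begin{equation}\label{e:wit}
  \eta_1=\pi+\mu|_{\{a=\infty\}}\otimes\one_\star,\qquad
  \eta_2=\frac{1}{w(y)}\,\pi+\one_\star\otimes\nu|_{\{w=0\}}
\end{equation}
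is a witness pair, and
\begin{equation}\label{e:Hw}
  H_\eta(t)=h_\infty+\int(w-t)_+\,d\nu .
\end{equation}
In view of Lemma~\ref{l:levels}(1), our task is to make $w$ close to $b$.

\subsection{From Approximate to Exact Plans}

Theorem~\ref{t:dual} supplies plans that miss an arbitrarily small amount of mass.
A weak limit of such plans may leave $\cR$, so we modify them until they converge
in total variation. The strategy follows the augmenting-path argument of Lyons and
Nazarov~\cite{LN} for expanding graphs of bounded degree. Our relations may have
uncountable degree, and we replace paths by a Neumann series. The first assertion
of the next lemma is a version for measures of the Mendelsohn--Dulmage
theorem~\cite{MD}.

In this subsection, $\mu$ and $\nu$ may have any finite weight.

\begin{lem}[Exchange]\label{l:exch}
Let $0<s\le1$. Let $\gamma$ be a plan for $(\mu,\nu)$ and $\gamma'$ a plan for
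$(\mu,s\nu)$. Then there is a plan $\sigma$ for $(\mu,\nu)$ with
$\sigma_A\ge\gamma'_A$ and $\sigma_B\ge\gamma_B$. If $s<1$, it can be chosen so
that
\[
  \|\sigma-\gamma\|\le\frac{2}{1-\sqrt s}\,\sqrt{|\mu|\,(|\mu|-|\gamma|)} .
\]
\end{lem}

\begin{proof}
For non-negative $u\in L^\infty(\mu)$ and $v\in L^\infty(\nu)$, define
\[
  Pu=\frac{d\,(u(x)\gamma')_B}{d\nu},\qquad
  Qv=\frac{d\,(v(y)\gamma)_A}{d\mu}.
\]
These operators are additive and positive, and they commute with bounded
increasing limits. The marginal conditions give
\[
  P1\le s,\qquad Q1\le1,\qquad
  \int Pu\,d\nu\le\int u\,d\mu,\qquad \int Qv\,d\mu\le\int v\,d\nu .
\]
Let $u_0=1-Q1$, so that $d:=\int u_0\,d\mu=|\mu|-|\gamma|$. The map
$u\mapsto u_0+QPu$ preserves the bounds $0\le u\le1$. Hence the series
$u=\sum_{k\ge0}(QP)^ku_0$ converges to a function with values in $[0,1]$. With
$v=Pu$, we have $0\le v\le1$ and $u=u_0+Qv$. Define
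\[
  \sigma=u(x)\,\gamma'+(1-v(y))\,\gamma .
\]
This measure is concentrated on $\cR$. Let $p=d\gamma'_A/d\mu$ and
$q=d\gamma_B/d\nu$, both with values in $[0,1]$. Then
\begin{align*}
  d\sigma_A/d\mu&=up+Q1-Qv=up+(1-u)\in[p,1],\\
  d\sigma_B/d\nu&=v+(1-v)q\in[q,1].
\end{align*}
This proves the first assertion.

For the second, $\|\sigma-\gamma\|\le\int u\,d\mu+\int v\,d\nu\le2\int u\,d\mu$.
The function $(QP)^ku_0$ has integral at most $d$ and is bounded by $s^k$. So its
integral is at most $\min(d,s^k|\mu|)\le s^{k/2}\sqrt{d\,|\mu|}$. Summing over $k$
gives the estimate.
\end{proof}

\begin{lem}[Saturation]\label{l:sat}
Let $(\mu,\nu,\cR)$ be regular and $0<s<1$. If $\mu(X)\le s\nu(Y)$ for every
$\cR$-pair, then there is a plan $\gamma$ for $(\mu,\nu)$ with $\gamma_A=\mu$.
\end{lem}

\begin{proof}
We may assume $\mu\ne0$. The pair $(A,B)$ gives $|\mu|\le s|\nu|$. Extend $\mu$ to a
measure $\mu^\star$ of weight $s|\nu|$ by putting the extra mass on a new point
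that is related to nothing.

Let $\varphi,\psi$ be as in Theorem~\ref{t:dual} for $(\mu^\star,s\nu,\cR)$. Since
$\inf\varphi+\inf\psi\ge0$, we may move a constant from one function to the other
and assume that both are non-negative. For $0<\theta<1$, the sets
$\{x\in A:\varphi(x)<\theta\}$ and $\{\psi>1-\theta\}$ form an $\cR$-pair. Hence
\[
  \mu(\varphi\ge\theta)+s\nu(\psi>1-\theta)\ge|\mu| .
\]
Integrating over $\theta$ gives
$\int\varphi\,d\mu^\star+s\int\psi\,d\nu\ge|\mu|$. We now apply
Theorem~\ref{t:dual} and restrict the resulting couplings to measurable subsets of
$\cR$. This gives plans $\gamma'_n$ for $(\mu,s\nu)$ with
$|\gamma'_n|\ge|\mu|-4^{-n}$.

Let $\gamma_0=\gamma'_0$, and obtain $\gamma_{n+1}$ by applying Lemma~\ref{l:exch}
to $\gamma_n$ and $\gamma'_{n+1}$. Each $\gamma_n$ is a plan for $(\mu,\nu)$ with
$|\gamma_n|\ge|\mu|-4^{-n}$. Therefore
\[
  \|\gamma_{n+1}-\gamma_n\|\le\frac{2\sqrt{|\mu|}}{1-\sqrt s}\;2^{-n},
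\]
and the sequence converges in total variation. All its terms vanish outside one
measurable subset of $\cR$, and so does the limit $\gamma$. Thus $\gamma$ is a plan
for $(\mu,\nu)$ of weight $|\mu|$.
\end{proof}

Applying saturation from both sides confines the density of the second marginal
to an interval.

\begin{lem}\label{l:band}
Let $(\mu,\nu,\cR)$ be regular and $0<s'<s\le t<t'$. Suppose that every $\cR$-pair
satisfies $\mu(X)\le t\nu(Y)$ and $s\nu(B\setminus Y)\le\mu(A\setminus X)$. Then
there is a measure $\pi$ concentrated on $\cR$ with $\pi_A=\mu$ and
$s'\nu\le\pi_B\le t'\nu$.
\end{lem}

\begin{proof}
Lemma~\ref{l:sat} gives a plan $\gamma'$ for $(\mu,t'\nu)$ with $\gamma'_A=\mu$. The
$\cR^{-1}$-pairs are exactly the pairs $(B\setminus Y,A\setminus X)$ for which
$(X,Y)$ is an $\cR$-pair. So Lemma~\ref{l:sat}, applied to $(s'\nu,\mu,\cR^{-1})$,
gives a plan $\gamma$ for $(\mu,s'\nu)$ with $\gamma_B=s'\nu$. Both $\gamma$ and
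$\gamma'$ are plans for $(\mu,t'\nu)$, and the first assertion of
Lemma~\ref{l:exch} combines them into $\pi$.
\end{proof}

\subsection{Equivalence with Sato's Lifting}

We can now assemble the witnesses.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $U=\{t>0:g(t)>h(t)\}$. For a dyadic interval $I=(j2^{-n},(j+1)2^{-n}]$ with
$n\ge0$ and $j\ge2$, put
\[
  I^+=[(j-1)2^{-n},(j+2)2^{-n}].
\]
Call $I$ \emph{good} if $g-h\ge3\cdot2^{-n}$ on $I^+$. Good intervals lie in $U$.
Since $g-h$ is lower semicontinuous, every point of $U$ lies in a good interval.
The maximal good intervals therefore form a countable partition $\mathcal I$ of
$U$.

Take $a$ and $b$ from Lemma~\ref{l:levels}. By hypothesis, $\kappa$ vanishes outside
$U$. So the sets $A_I$, for $I\in\mathcal I$, partition $\{a<\infty\}$ up to a
$\mu$-null set. Likewise, the sets $B_I$ partition $\{b>0\}$ up to a $\nu$-null
set.

By Lemma~\ref{l:levels}(3), we may apply Lemma~\ref{l:band} to the restriction of
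the instance to $A_I$ and $B_I$, with $[s',t']=I^+$. We obtain a measure $\pi_I$
concentrated on $\cR_I$. Its first marginal is $\mu|_{A_I}$, and its second marginal
has a density with values in $I^+$ with respect to $\nu|_{B_I}$. Let
$\pi=\sum_I\pi_I$. Then $\pi_A=\mu|_{\{a<\infty\}}$ and $\pi_B=w\nu$, where
$w\in I^+$ on $B_I$ and $w=0$ outside these sets.

Define $\eta$ by \eqref{e:wit}. By \eqref{e:Hw} and Lemma~\ref{l:levels}(1),
\[
  H_\eta(t)-h(t)=\sum_{I\in\mathcal I}\int_{B_I}\bigl((w-t)_+-(b-t)_+\bigr)\,d\nu .
\]
Fix $t$ and $I$. On $B_I$, both $w$ and $b$ take values in $I^+$, and both have
integral $\mu(A_I)$.
\begin{itemize}
\item If $t\notin I^+$, then $r\mapsto(r-t)_+$ is affine on $I^+$. The term for $I$
  is then zero.
\item If $t\in I^+$, then the integrand is at most the length of $I^+$. Since $I$
  is good, this length is at most $g(t)-h(t)$.
\end{itemize}
Finally, $\sum_I\nu(B_I)\le1$, and we conclude that $H_\eta(t)\le g(t)$.
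\end{proof}

\section{Limits of the Equivalence}\label{s:limits}

Theorem~\ref{t:main} has two substantive hypotheses, one on the curvature and one
on the spaces. We show that neither can be dropped, and that a different
universal definition cannot remove the exceptions.

\subsection{The Curvature Condition Is Sharp}

A single relation, the strict order on $[0,1]$, is a worst case for every profile.

\begin{thm}\label{t:sharp}
Let $(\mu,\nu,\cR)$ be an instance with profile $h$ and curvature $\kappa$. There
are measures $\mu',\nu'$ on $[0,1]$, with $|\mu'|=|\mu|$ and $|\nu'|=|\nu|$, such
that $(\mu',\nu',<)$ has profile $h$ and each of its witness pairs satisfies
\[
  \kappa\bigl(\{t:H_\eta(t)=h(t)\}\bigr)=0 .
\]
\end{thm}

\begin{proof}
Let $m=\kappa((0,\infty))$, which is at most $|\nu|$ by Lemma~\ref{l:levels}. Let
$\lambda$ be Lebesgue measure on $(0,m)$. Choose a non-decreasing function
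$q:(0,m)\to(0,\infty)$ that pushes $\lambda$ forward to $\kappa$, and set
\[
  \mu'=q\lambda+h_\infty\one_1,\qquad \nu'=\lambda+(|\nu|-m)\one_0 .
\]
These have the required weights. A non-empty set with infimum $c$ has image
$(c,1]$, so only the pairs $Z_c=([c,1],(c,1])$ matter for the profile. We have
\[
  \mu'([c,1])-t\nu'((c,1])=h_\infty+\int_{(c,1]}(q-t)\,d\lambda .
\]
As $q$ is non-decreasing, the maximum over $c$ is
$h_\infty+\int(q-t)_+\,d\lambda=h(t)$. Moreover, for $c\in(0,m)$, the pair $Z_c$
attains the maximum when $t=q(c)$.

Let $\eta$ be a witness pair. Put $K=\{H_\eta=h\}$ and $C=q^{-1}(K)$, and let $C_0$
be a countable dense subset of $C$. Apply Lemma~\ref{l:easy}(1) to $Z_c$ at
$t=q(c)$, for each $c\in C_0$. It shows that $\eta_2$-almost every $(x,y)$
satisfies
\[
  \text{for all $c\in C_0$:}\qquad y>c\ \Longrightarrow\ x\in[c,1].
\]
All but countably many $y\in C$ are limits from below of points of $C_0$. Hence
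$\eta_2$-almost every $(x,y)$ with $y\in C$ has $x\ne\star$ and $x\ge y$. But $\eta_2$
is concentrated on pairs with $x=\star$ or $x<y$. So $\nu'(C)=0$, that is,
$\kappa(K)=0$.
\end{proof}

Thus, for a given profile $h$ and a lower semicontinuous $g\ge h$, the condition
$\kappa(\{g=h\})=0$ is \emph{necessary and sufficient} for all regular instances
with profile $h$ to have witnesses with $H_\eta\le g$.

In particular, $(\mu',\nu',<)$ has no $\star$-lifting at any exceptional pair. The
liftings can differ on any prescribed countable set of values $\eps_n$: start from
equality on $\NN$, with $\mu(n)=2^{-n-1}$ and $\nu(n)=e^{-\eps_n}\mu(n)$.

\subsection{No Universal Definition at Corners}

One might hope to handle corners by strengthening Sato's condition, for example
with strict inequalities, or with sequences of test functions in place of sets.
The next theorem rules out all such attempts. Let $\LO$ be the compact metrizable
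space of linear orders on $\NN$.

\begin{thm}\label{t:complex}
Fix $\eps\ge0$ and $0\le\delta<1$. There are distributions $\mu,\nu$ on a compact
metrizable space and $\sigma$-compact relations $\cR_\prec$, for
${\prec}\in\LO$, with $\{(\prec,x,y):(x,y)\in\cR_\prec\}$ Borel, such that
\begin{enumerate}
\item all the instances $(\mu,\nu,\cR_\prec)$ have the same profile, and satisfy
  Sato's lifting at $(\eps,\delta)$; and
\item $(\mu,\nu,\cR_\prec)$ has a $\star$-lifting at $(\eps,\delta)$ if and only if
  $\prec$ is not a well-order.
\end{enumerate}
Consequently, there is no standard Borel space $T$ and Borel (or even coanalytic)
set $\Phi\subseteq\LO\times T$ such that this $\star$-lifting exists exactly when
$(\prec,\tau)\in\Phi$ for all $\tau\in T$.
\end{thm}

\begin{proof}
See Appendix~\ref{a:complex}.
\end{proof}

On this family Sato's definition has the excluded form, with $T$ the space of
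events modulo null sets.

\subsection{Regularity Cannot Be Dropped}

Sato's lifting is defined on all measurable spaces. In that generality, no loss in
the parameters short of $\delta=1$ suffices to produce witnesses.

\begin{thm}\label{t:wild}
There are sets $A\subseteq\RR^3$ and $B\subseteq\RR^2$ with their relative Borel
$\sigma$-algebras, distributions $\mu$ and $\nu$ on them, and a relation $\cR$ in
the product $\sigma$-algebra, such that
\begin{enumerate}
\item Sato's lifting holds at $(0,0)$; and
\item every measure $\gamma$ concentrated on $\cR$ with $\gamma_B\ll\nu$ is zero.
\end{enumerate}
In particular, there is no $\star$-lifting at any $(\eps,\delta)$ with $\delta<1$.
\end{thm}

\begin{proof}
See Appendix~\ref{a:wild}.
\end{proof}

The construction uses the axiom of choice but no further set-theoretic
hypothesis. In this example the supremum in Theorem~\ref{t:dual} is $0$ by (2). The
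infimum is $1$ by (1) and the level-set computation in Lemma~\ref{l:sat}. So
Theorem~\ref{t:dual} is false without perfectness. Rigo~\cite{Rigo} records this
as an open problem of Ramachandran and R\"uschendorf, and we know of no earlier
counterexample.

\section{Comparison with Prior Strassen Theorems}\label{s:comp}

The theorems for discrete distributions~\cite{BEHSS} and for closed
relations~\cite{Chan} have no exceptional parameters. We can say exactly which
relations behave in this way. Call $\cR$ a \emph{Strassen relation} if any two
distributions that satisfy $\mu(X)\le\nu(Y)$ for all $\cR$-pairs are the marginals
of a measure concentrated on $\cR$.

\begin{thm}\label{t:strassenrel}
For any relation $\cR$ between measurable spaces, the following are equivalent.
\begin{enumerate}
\item $\cR$ is a Strassen relation.
\item Every instance $(\mu,\nu,\cR)$ has a witness pair with $H_\eta=h$.
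\item For every instance $(\mu,\nu,\cR)$, Sato's lifting and the $\star$-lifting
  agree at all parameters.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{l:easy}, (2) implies (3), and (3) at $(0,0)$ implies (1).

Assume (1). With $a,b$ as in Lemma~\ref{l:levels}, the measures
$\mu'=\mu|_{\{a<\infty\}}$ and $\nu'=b\nu$ have equal weight. Let $(X,Y)$ be an
$\cR$-pair and $\theta>0$. For $I=(j\theta,(j+1)\theta]$ with $j\ge0$,
Lemma~\ref{l:levels}(3) gives
\[
  \mu(X\cap A_I)\le(j+1)\theta\,\nu(Y\cap B_I)\le\nu'(Y\cap B_I)+\theta\nu(B_I).
\]
Summing over $j$ and letting $\theta\to0$ gives $\mu'(X)\le\nu'(Y)$. By (1), after
normalizing, some $\pi$ concentrated on $\cR$ has marginals $\mu'$ and $\nu'$. (If
both vanish, take $\pi=0$.) Now \eqref{e:wit} and \eqref{e:Hw} apply with $w=b$,
which proves (2).
\end{proof}

Closed relations between Polish spaces are Strassen relations~\cite{Strassen}.
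For them, (2) recovers the existence of witnesses that minimize all the
quantities $H_\eta(t)$ at once, which is due to Chan~\cite{Chan}. He also describes
the structure of such witnesses, and observes that attainment can fail without
closedness. Restricting discrete distributions to their countable supports
recovers the theorem of~\cite{BEHSS}.

Theorem~\ref{t:main} applies in particular to relations that fail (1), where
witnesses with $H_\eta=h$ need not exist. Theorems~\ref{t:main} and~\ref{t:sharp}
together determine which bounds can still be guaranteed.

\section{Symmetric $\star$-Liftings}\label{s:sym}

A witness pair is a \emph{symmetric} $\star$-lifting at $(\eps,\delta)$ if both
$(\eta_1-e^\eps\eta_2)_+$ and $(\eta_2-e^\eps\eta_1)_+$ have weight at most $\delta$.
This is the notion used for advanced composition in~\cite{BEHSS}, where a
universal description of it is posed as a problem. For finite spaces, Zhou, Zhao,
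Chan and Shi~\cite{ZZCS} showed that witnesses for the two directions can be merged
(see also~\cite{CX}). For closed relations this follows from~\cite{Chan}. The
exchange lemma removes all hypotheses.

\begin{thm}\label{t:sym}
An instance $(\mu,\nu,\cR)$ has a symmetric $\star$-lifting at $(\eps,\delta)$ if
and only if both it and $(\nu,\mu,\cR^{-1})$ have $\star$-liftings at
$(\eps,\delta)$.
\end{thm}

\begin{proof}
The forward direction follows by transposing the witnesses. For the converse, let
$t=e^\eps$. Lemma~\ref{l:easy}(2) gives a plan $\gamma'$ for $(\mu,t\nu)$ with
$|\gamma'|\ge|\mu|-\delta$, and a plan $\gamma$ for $(t\mu,\nu)$ with
$|\gamma|\ge|\nu|-\delta$. Both are plans for $(t\mu,t\nu)$. By Lemma~\ref{l:exch},
there is a plan $\sigma$ for $(t\mu,t\nu)$ with $\sigma_A\ge\gamma'_A$ and
$\sigma_B\ge\gamma_B$.

Write $\sigma_A=p\mu$ and $\sigma_B=q\nu$ with $p,q\le t$, and define the witness
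pair
\[
  \eta_1=\frac{\sigma}{\max(1,p(x))}+(1-p)_+\mu\otimes\one_\star,\qquad
  \eta_2=\frac{\sigma}{\max(1,q(y))}+\one_\star\otimes(1-q)_+\nu .
\]
On $A\times B$ both measures lie between $\sigma/t$ and $\sigma$, so each is at most
$t$ times the other. The remaining weight of $\eta_1$ is
$|\mu|-|\mu\wedge\sigma_A|\le|\mu|-|\gamma'|\le\delta$. The same bound holds for
$\eta_2$, using $\gamma$.
\end{proof}

Combining this with Corollary~\ref{c:main} gives the universal description, which
is the symmetrized lifting considered by Sato~\cite{Sato}.

\begin{cor}
Let $(\mu,\nu,\cR)$ be a regular instance, and suppose that $(\eps,\delta)$ is
exceptional neither for it nor for $(\nu,\mu,\cR^{-1})$. Then a symmetric
$\star$-lifting at $(\eps,\delta)$ exists if and only if every $\cR$-pair satisfies
\[
  \mu(X)\le e^\eps\nu(Y)+\delta\qquad\text{and}\qquad
  \nu(B\setminus Y)\le e^\eps\mu(A\setminus X)+\delta .
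\]
\end{cor}

\section{$\star$-Liftings for $f$-Divergences}\label{s:fdiv}

Liftings for $f$-divergences~\cite{BO,BEHSS} bound a different distance between
the witnesses. Let $f:(0,\infty)\to[0,\infty)$ be convex with $f(1)=0$, and put
$f(0)=f(0+)$. If $\eta_1,\eta_2$ have densities $p_1,p_2$ with respect to a measure
$\lambda$, then
\[
  \Delta_f(\eta_1,\eta_2)=\int p_2\,f(p_1/p_2)\,d\lambda .
\]
Where $p_2=0$, the integrand is $p_1\lim_{r\to\infty}f(r)/r$, with
$0\cdot\infty=0$.

Split the measure $f''$ as $\rho_++\rho_-$, with $\rho_+$ on $[1,\infty)$ and
$\rho_-$ on $(0,1]$, so that $\rho_+(\{1\})=f'(1+)$ and $\rho_-(\{1\})=-f'(1-)$. Then
\[
  f(r)=\int(r-t)_+\,\rho_+(dt)+\int(t-r)_+\,\rho_-(dt).
\]
By Tonelli's theorem, every witness pair satisfies the standard identity
$\Delta_f(\eta_1,\eta_2)=\Psi_f(H_\eta)$, where
\[
  \Psi_f(H)=\int H(t)\,\rho_+(dt)+\int\bigl(H(t)-|\mu|+t|\nu|\bigr)\,\rho_-(dt).
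\]
Both integrands are non-negative when $H\ge h$. The number $\Psi_f(h)$ is defined
without reference to witnesses.

\begin{thm}\label{t:fdiv}
For a regular instance, $\inf_\eta\Delta_f(\eta_1,\eta_2)=\Psi_f(h)$, where $\eta$
ranges over witness pairs. The infimum is attained if $\kappa(\supp f'')=0$. If
$\kappa(\supp f'')>0$ and $\Psi_f(h)<\infty$, then it is not attained for the
instance of Theorem~\ref{t:sharp} with the same profile and weights.
\end{thm}

\begin{proof}
The lower bound follows from $H_\eta\ge h$. Let $\theta>0$. Since $f''$ is finite on
compact subsets of $(0,\infty)$, there is a continuous function $e>0$ whose
integral against $f''$ is at most $\theta$. Theorem~\ref{t:main} with $g=h+e$ gives
a witness pair with $\Delta_f\le\Psi_f(h)+\theta$.

If $\kappa(\supp f'')=0$, apply Theorem~\ref{t:main} with $g=h$ on $\supp f''$ and
$g=\infty$ elsewhere. For the last claim, a pair attaining a finite infimum has
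$H_\eta=h$ almost everywhere with respect to $f''$. By continuity, $H_\eta=h$ on
$\supp f''$, which Theorem~\ref{t:sharp} forbids.
\end{proof}

\section{Conclusion}

The conjectured continuous Strassen theorem is false as a statement about all
parameters, but on regular instances it fails only at corners of the profile. For
a program logic over standard Borel spaces, this means that a lifting proved in
Sato's style has witnesses after any increase in $\eps$, and that $\delta=0$ stays
$\delta=0$. The examples of Section~\ref{s:limits} show that the exceptions and
the regularity assumption cannot be removed.

We leave two questions open. The relations in Theorem~\ref{t:complex} are not
open, so a witness-free criterion at corners may still exist for open relations or
other restricted classes. It would also be useful to extend the exchange lemma to
the variable liftings discussed in~\cite{BEHSS}, where $\eps$ depends on the pair
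of samples.

\appendix

\section{Detailed Proofs}

\subsection{Proof of Theorem~\ref{t:complex}}\label{a:complex}

Let $\Omega=\{0,1\}^\NN$, with the uniform product measure $\lambda$. Put
$(x,y)\in\cR_\prec$ if $x$ and $y$ differ on a finite non-empty set of coordinates,
and $x_n=0$, $y_n=1$ at the $\prec$-least coordinate $n$ of that set. Each
$\cR_\prec$ is $\sigma$-compact, and the family is jointly Borel.

Let $A=B=\Omega\uplus\{\circ\}$, where $\circ$ is an isolated point related to
nothing. With $c=e^{-\eps}(1-\delta)$, set
\[
  \mu=(1-\delta)\lambda+\delta\one_\circ,\qquad \nu=c\lambda+(1-c)\one_\circ .
\]

\emph{The profile.} Read the first $k$ coordinates of $x$ as a binary number, with
$\prec$-smaller coordinates more significant, and add one. This defines a
measure-preserving injection outside a set of measure $2^{-k}$, and its graph lies
in $\cR_\prec$. Letting $k\to\infty$, we get
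$\lambda(X\cap\Omega)\le\lambda(Y\cap\Omega)$ for every $\cR_\prec$-pair. Hence
\[
  h(t)=\delta+(1-\delta)(1-te^{-\eps})_+,
\]
the supremum being attained by $(\{\circ\},\emptyset)$ or $(A,\Omega)$. This proves
(1).

\emph{Reduction to couplings.} Say that $\pi$ is a coupling if it is concentrated
on $\cR_\prec$ and both its marginals are $\lambda$. A $\star$-lifting at
$(\eps,\delta)$ gives, by Lemma~\ref{l:easy}(2), a measure concentrated on
$\cR_\prec$ with weight at least $1-\delta$ and both marginals at most
$(1-\delta)\lambda$. Dividing it by $1-\delta$ gives a coupling. Conversely, a
coupling $\pi$ gives the $\star$-lifting
\[
  \eta_1=(1-\delta)\pi+\delta\one_{(\circ,\star)},\qquad
  \eta_2=c\pi+(1-c)\one_{(\star,\circ)} .
\]

\emph{Existence of couplings.} Suppose that $n_0\succ n_1\succ\cdots$. For almost
every $x$ there is a least $j$ with $x_{n_j}=0$. Define $Sx$ by changing this
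coordinate to $1$ and the coordinates $n_0,\dots,n_{j-1}$ to $0$. The map $S$ is the
binary odometer on the coordinates $n_i$, so it preserves $\lambda$. The
$\prec$-least changed coordinate is $n_j$, so $(x,Sx)\in\cR_\prec$. The law of
$(x,Sx)$ is therefore a coupling.

Suppose instead that $\prec$ is a well-order and that $\pi$ is a coupling. Since
$x\ne y$ almost surely, there is a $\prec$-least $n$ with $\pi(x_n\ne y_n)>0$. Almost
surely $x$ and $y$ agree at all coordinates $\prec n$, and so $x_n\le y_n$. But $x_n$
and $y_n$ have the same mean. Hence $x_n=y_n$ almost surely, a contradiction. This
proves (2).

Finally, the well-orders form a subset of $\LO$ that is coanalytic but not
analytic~\cite{Kechris}. So its complement is not coanalytic. On the other hand,
$\{{\prec}:(\prec,\tau)\in\Phi\text{ for all }\tau\in T\}$ is coanalytic whenever
$\Phi$ is. \qed

\subsection{Proof of Theorem~\ref{t:wild}}\label{a:wild}

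We arrange that each $y\in B$ has a label $z(y)$ that is incompatible with $\nu$,
and that can nevertheless be computed measurably from any related pair $(x,y)$.
The labels come from a classical well-ordering argument
(cf.~Grzegorek~\cite{Grzegorek}). Step~1 is a known smoothing property of plane
integrals (cf.~Falconer~\cite{Falconer}). Below, ``null'' refers to Lebesgue
measure. For $x\in\RR^3$ and $y\in\RR^2$, put
\[
  c(x,y)=x_3-y_1x_1-y_2x_2 .
\]

\emph{Step 1: slices.} Let $K\subseteq\RR^3$ be compact with positive measure. Let
$m_y(t)$ be the area of
\[
  K_{y,t}=\{(x_1,x_2):(x_1,x_2,\,t+y_1x_1+y_2x_2)\in K\}.
\]
We claim that, for almost every $y$, the function $m_y$ is positive at
\emph{every} point of some open interval.

Let $\chi$ be the indicator function of $K$. The Fourier transforms satisfy
$\widehat{m_y}(\xi)=\widehat\chi(-\xi y_1,-\xi y_2,\xi)$. A change of variables gives
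\[
  \int_{\RR^2}\int_\RR\xi^2\,|\widehat{m_y}(\xi)|^2\,d\xi\,dy
  =\int_{\RR^3}|\widehat\chi|^2<\infty .
\]
As $\widehat{m_y}$ is bounded, the Cauchy--Schwarz inequality shows that it is
integrable for almost every $y$. For such $y$, the function $m_y$ agrees almost
everywhere with a continuous function of positive integral. So $m_y\ge\theta$
almost everywhere on some open interval, for some $\theta>0$. Since $K$ is compact,
$m_y$ is upper semicontinuous by Fatou's lemma. The bound therefore holds on the
whole interval.

\emph{Step 2: a field and a decoder.} There is a Cantor set $P\subseteq\RR$ that is
algebraically independent over $\mathbb Q$~\cite{Mycielski}. Choose disjoint Cantor
sets $P_0,P_1,\ldots\subseteq P$, and distinct points $t_0,t_1,\ldots\in P$ outside
all of them. Enumerate the open intervals with rational endpoints. Let $D_k$ be an
image of $P_k$, under a non-constant rational affine map, that lies in the $k$th
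interval. The sets $D_k$ are disjoint by algebraic independence.

Put $D=\bigcup_kD_k$, and let $\psi:D\to\{0,1\}^\NN$ restrict to a homeomorphism from
each $D_k$ onto $\{0,1\}^\NN$. Then $\psi$ is Borel, and it takes every value in
every open interval.

Extend $P$ to a transcendence basis $T$ of $\RR$. Let $F_n$ be the field of reals
that are algebraic over $\mathbb Q(T\setminus\{t_n,t_{n+1},\dots\})$. These fields
cover $\RR$, so one of them, say $F$, is not null. It contains $D$, and $\RR$ has
infinite dimension over $F$.

Call $(x_1,x_2)$ \emph{generic} if $1,x_1,x_2$ are linearly independent over $F$.
Every planar Borel set of positive area contains a generic point. Indeed, by
Steinhaus's theorem a proper subgroup of $\RR$ contains no measurable set of
positive measure. So we can choose $x_1\notin F$ whose section has positive
measure, and then $x_2\notin F+Fx_1$ in that section.

\emph{Step 3: the instance.} The set $F\cap[0,1]$ is not null, so by Fubini's theorem
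its square is not null. Let $B$ be a non-null subset of this square of least
possible cardinality. Let $\nu$ be normalized Lebesgue outer measure, which is a
distribution on the relative Borel sets of $B$. Well-order $B$ by $\preceq$, with
order type its cardinality. By minimality, every set $\{y':y'\preceq y\}$ is null.

Fix a Borel set $V\subseteq\{0,1\}^\NN\times\RR^2$ whose sections $V_z$ include all
$G_\delta$ sets~\cite{Kechris}. For each $y\in B$, choose $z(y)$ such that $V_{z(y)}$
is null and contains $\{y':y'\preceq y\}$.

Let $A$ be the set of $x\in[0,1]^3$ such that $(x_1,x_2)$ is generic and some $y\in B$
satisfies $c(x,y)\in D$ and $\psi(c(x,y))=z(y)$. Define
\[
  \cR=\{(x,y)\in A\times B:c(x,y)\in D\}.
\]
This is the trace of a Borel set, so it lies in the product $\sigma$-algebra. If
$(x,y)$ and $(x,y')$ are both in $\cR$, then
$(y_1-y_1')x_1+(y_2-y_2')x_2\in F$, and genericity gives $y=y'$. By the definition
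of $A$, it follows that
\begin{equation}\label{e:decode}
  \psi(c(x,y))=z(y)\qquad\text{for all }(x,y)\in\cR .
\end{equation}

\emph{Step 4: Sato's lifting.} Let $K\subseteq[0,1]^3$ be compact with positive
measure, and let $y\in B$ lie outside the null set excluded in Step~1. In the
interval given by that step, choose $t\in D$ with $\psi(t)=z(y)$. A generic point of
$K_{y,t}$ then gives a point $x\in K\cap A$ with $(x,y)\in\cR$.

In particular, $A$ meets every such $K$, so it has outer measure $1$. Let $\mu$ be
Lebesgue outer measure on the relative Borel sets of $A$. If $(X,Y)$ is an
$\cR$-pair with $\mu(X)>0$, then $X\supseteq K\cap A$ for some $K$ as above. So $Y$
contains all of $B$ except a null set, and $\nu(Y)=1$. This proves (1).

\emph{Step 5: no plans.} Let $\gamma$ be concentrated on $\cR$, with
$\gamma_B\ll\nu$. Consider the measurable set
\[
  E=\bigl\{((x,y),y')\in\cR\times B:\ y'\in V_{\psi(c(x,y))}\bigr\}.
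\]
By \eqref{e:decode}, the section of $E$ at $(x,y)\in\cR$ is $V_{z(y)}\cap B$, which is
$\nu$-null. Hence $(\gamma\otimes\nu)(E)=0$.

Now fix $y'\in B$. If $(x,y)\in\cR$ and $y\notin V_{z(y')}$, then $y'\preceq y$, and so
$y'\in V_{z(y)}$. Since $V_{z(y')}\cap B$ is $\gamma_B$-null, the section of $E$ at
$y'$ has $\gamma$-measure $|\gamma|$. By Fubini's theorem,
$|\gamma|=(\gamma\otimes\nu)(E)=0$. This proves (2). The last assertion of the
theorem follows from Lemma~\ref{l:easy}(2). \qed

\end{document}
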